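\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Fil}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Rk}{Rk}
\DeclareMathOperator{\Nrd}{Nrd}

\title{Interpolation of rigid polynomials and list decoding in the sum-rank metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

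\begin{document}

\maketitle

\begin{abstract}
The list-decoding radius of linearized Reed--Solomon codes with square blocks of fixed size is determined in large characteristic. For length $n$, dimension $k$ and $\ell$ blocks of size $m \times m$, it equals $(n-k)/2$ if $m$ is even, and $\max\{(n-k)/2, (n+\ell)/2-k\}$ if $m$ is odd. Below this radius, every such code is list decodable in polynomial time. Above it, every such code has exponentially large lists. In contrast, explicit codes are given that achieve the list-decoding capacity of the sum-rank metric in polynomial time for every fixed block shape, including square blocks. Both decoders come from a general interpolation theorem: The vectors of polynomials that satisfy a bounded system of local algebraic conditions, and whose linearized conditions have few solutions even after increasing degrees slightly, can all be listed in polynomial time. The same theorem decodes skew Reed--Solomon codes up to the Singleton bound in the Hamming metric.
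\end{abstract}

\section{Introduction} \label{sec intro}

\textit{Linearized Reed--Solomon codes}, introduced in \cite{linearizedRS}, are obtained by evaluating skew polynomials \cite{ore} of degree less than $k$ as linear operators over $\ell$ conjugacy classes. A codeword is a list of $\ell$ matrices with $n$ columns in total, and its \textit{sum-rank weight} is the sum of their ranks. These codes attain the Singleton bound, and a Welch--Berlekamp algorithm corrects up to $(n-k)/2$ errors \cite{multishot}. They are among the codes that motivated the theory of evaluation and interpolation of multivariate skew polynomials in \cite{source}.

For conventional polynomials, a main application of multivariate interpolation is \textit{list decoding}. Bivariate interpolation decodes Reed--Solomon codes up to the Johnson radius \cite{GS}. Recently, interpolation with \textit{hidden derivatives} was shown to decode them up to capacity in large characteristic \cite{BCPZZ}, with lists whose size does not depend on the field \cite{jeronimo}.

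Much less is known in the sum-rank metric. Its list-decoding capacity is attained by random codes \cite{LBW}. Explicit subcodes of linearized Reed--Solomon codes and of their folded versions are decoded beyond half the distance in \cite{SYZ}, using blocks that grow with the code length. On the negative side, it is shown in \cite{PR}, extending \cite{RWZ}, that linearized Reed--Solomon codes with large square blocks have exponential lists beyond the Johnson radius, and that certain families with a constant number of blocks have them beyond half the distance. This leaves open the case of many blocks of fixed size, in which the field size may be linear in the length, as for Reed--Solomon codes.

In this work, we settle this case for square blocks in large characteristic. Suppose that the blocks have size $m \times m$ and that the error has rank $e_i$ in the $i$th block. We show that, up to an arbitrarily small multiple of $\ell$, list decoding is possible if, and only if,
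$$ \sum_{i=1}^\ell \max\{m-2e_i, 0\} \geq k . $$
Above this threshold we give a polynomial-time decoder (Theorem \ref{th LRS decoding}), and below it we construct exponential lists for every choice of evaluation points (Theorem \ref{th LRS lists}). The exact radius follows (Corollary \ref{cor radius}). For $m=1$, it is the radius $n-k$ of \cite{BCPZZ}. For odd $m$ and $k<\ell$, it exceeds half the distance. In all other cases it is half the distance, so that no analogue of the Guruswami--Sudan algorithm exists. We then show that this limitation belongs to the codes and not to the metric: Multiplicity codes, written as lists of matrices, achieve the sum-rank list-decoding capacity in polynomial time for every fixed block shape (Theorem \ref{th capacity}). We know of no earlier explicit codes with this property for square blocks of size $m>1$.

The decoders are special cases of a theorem that does not mention codes (Theorem \ref{th rigid}). It reduces a nonlinear problem, listing all vectors of polynomials that satisfy some local conditions, to a linear one, bounding the tangent space at each of them. It also bounds numbers of solutions of Diophantine equations over function fields (Example \ref{ex mordell}).

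The interpolation in \cite{BCPZZ} yields one differential equation, which suffices for one unknown polynomial. A skew polynomial amounts to $m^2$ unknown polynomials, and we need a new equation on every positive-dimensional differential variety that may appear along the way. Producing it is the core of this work (Propositions \ref{prop charts} and \ref{prop interpolation}). Several ingredients are borrowed. Weighting derivatives by their order goes back to \cite{GG}, the harmonic-sum estimate behind Lemma \ref{lemma count} appears in \cite{demailly1} and \cite{BCPZZ}, and induction over subvarieties of jet spaces is the strategy of \cite{demailly2} in complex hyperbolicity. The final root-finding step is power series lifting as in \cite{kopparty}.

The sections are arranged in the following way. In Section \ref{sec rigid}, we define rigid polynomials and state Theorem \ref{th rigid}. In Section \ref{sec kernels}, we recall differential kernels. In Section \ref{sec charts}, we turn rigidity into local divisibility conditions, and in Section \ref{sec interpolation}, we turn these into a new differential equation. In Section \ref{sec proof}, we iterate this step. In Sections \ref{sec decoding} and \ref{sec lists}, we give the upper and lower bounds for linearized Reed--Solomon codes. In Section \ref{sec capacity}, we give the codes that achieve capacity.

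\section*{Notation}

Throughout, $\F$ is a field, $K = \F(t)$ and $\partial = d/dt$. We write $\F[t]_{\leq \kappa}$ for the polynomials of degree at most $\kappa$, and $z_+ = \max\{z,0\}$.

The places $v$ of $K$ are the monic irreducible polynomials and $\infty$. They have valuations $\ord_v$ and valuation rings $O_v$, and $\sum_v \deg(v) \ord_v(z) = 0$ for $z \in K^*$. For $u \geq 0$, we set $O_v(u) = O_v$ if $v$ is finite, and $O_\infty(u) = t^u O_\infty$. Note that $\partial O_v(u) \subseteq O_v(u)$.

We denote by $\mathcal{P}$ the ring of polynomials over $K$ in the variables $Y_l^{(r)}$, for $1 \leq l \leq N$ and $r \geq 0$, with $\partial Y_l^{(r)} = Y_l^{(r+1)}$. For $\phi \in \mathcal{P}$ and $f,g \in K^N$, we obtain $\phi(f) \in K$ by substituting $f_l^{(r)} = \partial^r f_l$ for $Y_l^{(r)}$, and we set
$$ d\phi_f(g) = \sum_{l,r} \frac{\partial \phi}{\partial Y_l^{(r)}}(f) \, g_l^{(r)} . $$

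\section{Rigid polynomials} \label{sec rigid}

In this section, we state the general theorem. Fix positive integers $N$ and $D$ and a real number $0 < \eps \leq 1$. Let $H$ be a positive integer, which is the growing parameter. We say that $\phi \in \mathcal{P}$ has \textit{size} at most $D$ if it has order and total degree at most $D$, and its coefficients can be written over a common denominator using polynomials of degree at most $DH$.

Let $\Phi \subseteq \mathcal{P}$ consist of at most $D$ elements of size at most $D$, and let $\kappa \leq DH$. We regard each relation $\phi(f) \in O_v$ as a local condition that $f$ may or may not satisfy. For instance, if $Z = \prod_i (t-b_i)$ with distinct $b_i \in \F$, and $R \in \F[t]$, then $(f-R)/Z$ is regular at $b_i$ exactly when $f(b_i) = R(b_i)$.

\begin{definition}[\textbf{Tangent spaces and rigidity}]
For $f \in \F[t]_{\leq \kappa}^N$ and an integer $u \geq 0$, let $T_u(f)$ be the $\F$-vector space of all $g \in \F[t]_{\leq \kappa+u}^N$ such that
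$$ \phi(f) \in O_v \quad \Longrightarrow \quad d\phi_f(g) \in O_v(u), $$
for all $\phi \in \Phi$ and all places $v$. We say that $f$ is $u$-rigid if $\dim(T_u(f)) \leq u/2$.
\end{definition}

\begin{theorem}[\textbf{Rigid interpolation}] \label{th rigid}
There is a constant $c = c(N,D,\eps)$ with the following properties. Let $u = \lceil \eps H \rceil$, and assume that the characteristic of $\F$ is zero or larger than $\kappa$.
\begin{enumerate}
\item If $\F = \F_q$, then a deterministic algorithm computes from $\Phi$, in time $(qH)^c$, a list that contains every $u$-rigid $f \in \F[t]_{\leq \kappa}^N$.
\item For any $\F$, at most $(2H)^c$ vectors $f \in \F[t]_{\leq \kappa}^N$ satisfy $T_u(f) = 0$.
\end{enumerate}
\end{theorem}

Until the end of Section \ref{sec proof}, a quantity is \textit{bounded} if it has a bound in terms of $N$, $D$, $\eps$ and the sizes of the objects already constructed, but independent of $H$, $\kappa$ and $\F$. We assume that the characteristic is zero or exceeds all bounded quantities, so that algebraic extensions of bounded degree are separable. The remaining case is treated in Section \ref{sec proof}.

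We use the following standard facts. For polynomials over $K$ of bounded degree in a bounded number of variables, elimination ideals, minimal primes and normal forms are obtained by a bounded number of field operations in $K$ and of factorizations of polynomials of bounded degree \cite{seidenberg, GTZ}. A field operation at most adds degrees in $t$, and factoring does not increase them. Thus inputs of bounded size give outputs of bounded size. Over $\F_q$, the computation takes deterministic time $(qH)^{O(1)}$, using \cite{lenstra} for factoring. The word \textit{compute} will always refer to this running time.

\section{Differential kernels} \label{sec kernels}

In this section, we describe the varieties on which we will interpolate. The notion is classical, see \cite{lando}. Let $J_j$ be the affine space over $K$ with coordinates $Y_l^{(r)}$, for $r \leq j$, and let $J_j f = (f_l^{(r)})_{r \leq j} \in J_j$. We always take $j \geq D$.

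\begin{definition}[\textbf{Kernels}]
An irreducible closed set $X \subseteq J_j$, with prime ideal $\mathfrak{p}$, is a kernel of order $j$ if $\partial G \in \mathfrak{p}$ for every $G \in \mathfrak{p}$ of order less than $j$.
\end{definition}

Let $X$ be a kernel of bounded size. Let $K_r \subseteq K(X)$ be generated over $K$ by the coordinates of order at most $r$, and let $\delta$ be the transcendence degree of $K_j$ over $K_{j-1}$. Choose a column $y$ of $\delta$ of the unknowns $Y_l$ such that $y^{(j)}$ is a transcendence basis. For each other unknown $Y_l$, let $G_l \in \mathfrak{p}$ be the minimal polynomial of $Y_l^{(j)}$ over $K_{j-1}(y^{(j)})$, with all denominators cleared. By separability, $S = \prod_l \partial G_l / \partial Y_l^{(j)}$ is not in $\mathfrak{p}$. Adjoining new indeterminates, define
$$ \R_j = K[X][1/S], \qquad \R_{j+r} = \R_j[y^{(j+1)}, \ldots, y^{(j+r)}], \qquad \R = \bigcup_{r \geq 0} \R_{j+r} . $$
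We call $f \in \F[t]_{\leq \kappa}^N$ a \textit{regular point} of $X$ if $J_j f \in X$ and $S(f) \neq 0$.

\begin{lemma} \label{lemma kernel}
The following hold:
\begin{enumerate}
\item There is a derivation $\partial$ of $\R$ extending $d/dt$ and such that $\partial Y_l^{(r)} = Y_l^{(r+1)}$ for $r<j$, and $\partial y^{(r)} = y^{(r+1)}$ for all $r$. It maps $\R_j$ to affine-linear forms in $y^{(j+1)}$ over $\R_j$. In particular, $\mathcal{P}$ maps to $\R$, compatibly with $\partial$.
\item Evaluation at a regular point is a ring morphism $\R \to K$ that commutes with $\partial$.
\item $\dim(X) \geq \delta(j+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the kernel property, $\partial$ induces a derivation $K_{j-1} \to K_j$. We extend it by $\partial y^{(r)} = y^{(r+1)}$, for $r \geq j$, and then uniquely to the separable extension $K_j$ of $K_{j-1}(y^{(j)})$. The equation $\partial G_l = 0$ expresses $\partial Y_l^{(j)}$ as an affine-linear form in $y^{(j+1)}$ with denominator $S$. This proves Item 1. A regular point satisfies the same equations $\partial G_l = 0$, which proves Item 2.

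For Item 3, suppose that the entries of $y^{(r)}$ are algebraically dependent over $K_{r-1}$ for some $r<j$, where $K_{-1} = K$. A relation of least degree has bounded degree, hence one of its partial derivatives does not vanish on $X$. Applying $\partial^{j-r}$ gives a nontrivial affine-linear relation among the entries of $y^{(j)}$ over $K_{j-1}$, which is impossible.
\end{proof}

\section{From rigidity to local charts} \label{sec charts}

In this section and the next one, $X$ is a kernel of bounded size with $\delta \geq 1$. We show that, along a rigid point, certain combinations of derivatives are more divisible than their degrees would suggest.

\begin{definition}[\textbf{Charts and gains}]
A chart of order $j'>j$ consists of a nonzero $\Delta \in \R_{j'-1}$ and a column
$$ U = \mathbf{A} y^{(j')} + U_0, \qquad \mathbf{A} \in {\rm GL}_\delta(\R_{j'-1}[1/\Delta]), \quad U_0 \in \R_{j'-1}[1/\Delta]^\delta . $$
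It is usable at a regular point $f$ and a place $v$ if $\Delta(f) \neq 0$ and $U(f) \in O_v^\delta$. Its gain at $(f,v)$ is then $-\ord_v(\det \mathbf{A}(f))$.
\end{definition}

Set $\beta_v = 0$ for finite $v$, and $\beta_\infty = -\delta\kappa$.

\begin{proposition} \label{prop charts}
One can compute a bounded number of charts, of bounded size and of the same order $j'$, with the following property. For every $u$-rigid regular point $f$ of $X$, we may choose at each place $v$ one of these charts, usable at $(f,v)$, such that the gains $\lambda_v$ are almost all zero and satisfy
\begin{equation} \label{eq gains}
\lambda_v \geq \beta_v \quad \textrm{for all } v, \qquad \textrm{and} \qquad \sum_v \deg(v) \lambda_v \geq u/4 .
\end{equation}
\end{proposition}
\begin{proof}
Let $\Psi \subseteq \R_j$ consist of the images of $\Phi$ and of all $Y_l^{(r)}$ and $t^{-\kappa} Y_l^{(r)}$ with $r \leq j$. Fix $f$, and let $\Psi_v = \{ \psi \in \Psi \mid \psi(f) \in O_v \}$. This set contains all $Y_l^{(r)}$ with $r \leq j$ if $v$ is finite, and all $t^{-\kappa} Y_l^{(r)}$ with $r \leq j$ if $v = \infty$.

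\textit{Step 1: An upper bound.} For $e \geq j$, let $E_e$ be the $\F$-vector space of $K$-linear maps $\xi : \R_e \to K$ such that $\xi(\phi\psi) = \xi(\phi)\psi(f) + \phi(f)\xi(\psi)$ for all $\phi,\psi \in \R_e$, and
$$ \xi(\partial^r \psi) \in O_v(u), \quad \textrm{for all } v, \textrm{ all } \psi \in \Psi_v \textrm{ and } 0 \leq r \leq e-j . $$
An element of $E_j$ is determined by the values $\xi(Y_l^{(r)})$, which lie in $\F[t]_{\leq \kappa+u}$. Hence $\dim(E_j) \leq B_0 = N(j+1)(\kappa+u+1)$.

For $\xi \in E_{e+1}$, define the Spencer operator \cite{spencer} by
$$ (\mathcal{D}\xi)(\psi) = \xi(\partial \psi) - \partial(\xi(\psi)), \qquad \psi \in \R_e . $$
By Lemma \ref{lemma kernel}, $\mathcal{D}\xi$ satisfies the same Leibniz rule as $\xi$, and it vanishes on $K$. Since $\partial$ preserves $O_v(u)$, we obtain an $\F$-linear map $\mathcal{D} : E_{e+1} \to E_e$. If $\mathcal{D}\xi = 0$ and $g = (\xi(Y_l))_l$, then $\xi(Y_l^{(r)}) = g_l^{(r)}$ for all $r \leq e+1$. Thus $g$ determines $\xi$, and $g \in T_u(f)$. It follows that $\dim(E_{e+1}) \leq \dim(E_e) + u/2$.

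For $j < i \leq e$, let $E_{i,e} \subseteq E_e$ consist of the maps that vanish on $\R_{i-1}$. Then $\mathcal{D}$ maps $E_{i+1,e+1}$ to $E_{i,e}$. It does so injectively, because $g=0$ on $E_{i+1,e+1}$. Therefore, for all $a \geq 0$,
\begin{equation} \label{eq upper}
\dim(E_{i,i+a}) \leq \dim(E_{j+1,j+1+a}) \leq B_0 + (a+1)u/2 .
\end{equation}

\textit{Step 2: A lower bound.} Choose a bounded $a$ with $(a+1)u \geq 4B_0$, and set $i = j+a+1$ and $j' = i+a$. Give weight $r$ to $y^{(j+r)}$ and weight $0$ to $\R_j$. By Lemma \ref{lemma kernel}, $\partial$ raises weights by at most one. Thus, for $\psi \in \Psi$ and $a+1 \leq r \leq 2a+1$, the element $\partial^r \psi$ has weight less than $2(i-j)$. It is therefore affine-linear in $y^{(i)}, \ldots, y^{(i+a)}$ over $\R_{i-1}$.

Let $\mathbf{M}$ be the matrix over $\R_{i-1}$ of these linear parts. It has one row for each pair $(\psi,r)$, and blocks of $\delta$ columns numbered $0,1,\ldots,a$. Let $\mathbf{M}_v$ consist of the rows of $\mathbf{M}(f)$ with $\psi \in \Psi_v$. For each $s$, the matrix $\mathbf{M}_v$ has $\delta$ rows that vanish in the blocks after $s$ and equal $I$ in block $s$, or $t^{-\kappa} I$ if $v = \infty$. They come from $y^{(j)}$ or $t^{-\kappa}y^{(j)}$, and we call them the \textit{trivial rows}. In particular, $\mathbf{M}_v$ has full column rank.

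Let $\omega_{v,s}$ be the least valuation at $v$ of a maximal minor of the blocks $s, \ldots, a$ of $\mathbf{M}_v$, with $\omega_{v,a+1} = 0$. These numbers vanish for almost all $v$. Taking values on $y^{(i)}, \ldots, y^{(i+a)}$ identifies $E_{i,i+a}$ with the set of $w \in K^{\delta(a+1)}$ such that $\mathbf{M}_v w$ has entries in $O_v(u)$ for all $v$. This is the space of sections of a vector bundle on the projective line, of degree $\sum_v \deg(v) \omega_{v,0} + \delta(a+1)u$. By the Riemann--Roch theorem, its dimension is at least this degree.

Set $\lambda_{v,s} = \omega_{v,s+1} - \omega_{v,s}$. Comparing with (\ref{eq upper}) gives
$$ \sum_{s=0}^a \sum_v \deg(v) \lambda_{v,s} = - \sum_v \deg(v) \omega_{v,0} \geq \delta(a+1)u - B_0 - (a+1)u/2 \geq (a+1)u/4 . $$
Fix $s$ such that $\sum_v \deg(v) \lambda_{v,s} \geq u/4$.

\textit{Step 3: The charts.} Given $v$, choose a set $I_1$ of $\delta(a-s)$ rows of $\mathbf{M}_v$ whose minor in the blocks after $s$ attains $\omega_{v,s+1}$. By Cramer's rule, we may clear these blocks in every other row by subtracting an $O_v$-linear combination of the rows in $I_1$. These operations preserve the fractional ideal of maximal minors of the blocks $s,\ldots,a$, and afterwards every nonzero such minor uses all rows in $I_1$. Hence $\omega_{v,s}$ is attained on $I_1 \cup I_2$, for some set $I_2$ of $\delta$ further rows. Taking the trivial rows instead of $I_2$ shows that $\lambda_{v,s} \geq \beta_v$.

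Let $\Delta_1, \Delta_2 \in \R_{i-1}$ be the corresponding minors of $\mathbf{M}$ on $I_1$ and $I_1 \cup I_2$, and let $\Delta = \Delta_1\Delta_2$. Let $\psi_{I_1}$ and $\psi_{I_2}$ be the columns of elements $\partial^r\psi$ that index these rows. Let $\mathbf{C}$ be the matrix over $\R_{i-1}[1/\Delta_1]$ given by Cramer's rule for clearing the rows in $I_2$. Then
$$ \psi_{I_2} - \mathbf{C} \psi_{I_1} = \mathbf{A} y^{(i+s)} + (\textrm{terms in } \R_{i+s-1}[1/\Delta]), \qquad \det \mathbf{A} = \pm \Delta_2/\Delta_1, $$
where $\mathbf{A}$ has entries in $\R_{i-1}[1/\Delta]$. The value of the left-hand side at $f$ lies in $O_v^\delta$, since $\mathbf{C}(f)$, $\psi_{I_1}(f)$ and $\psi_{I_2}(f)$ are integral at $v$. Applying $\partial^{a-s}$, we obtain a chart of order $j'$ that is usable at $(f,v)$ with gain $\lambda_{v,s}$. It depends only on $(s,I_1,I_2)$. We output the charts of all triples with $\Delta \neq 0$.
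\end{proof}

\section{From local charts to a differential equation} \label{sec interpolation}

In this section, we construct one equation satisfied by all points with large gains. The difficulty is that the chart used at each place depends on the unknown point, so all charts must be handled at once.

Write $Z_r = y^{(j'+r)}$, with entries $Z_{l,r}$, for $r \geq 1$. From now on, $Z_{l,r}$ has weight $r$. A monomial $Z^{\mathbf{c}}$ has degree $|\mathbf{c}|$ and weight $\wt(\mathbf{c})$. A \textit{diagonal monomial} is a product $Z_{1,r_1} Z_{2,r_2} \cdots Z_{\delta,r_\delta}$ with $r_1 < r_2 < \cdots < r_\delta$.

In the next lemma, monomials involve only the $Z_{l,r}$ with $r \leq d$, and $\Lambda(W)$ is the number of those of weight at most $W$. For $0<\theta<1/4$, set
$$ h = \sum_{r=1}^d \frac{1}{r}, \qquad \nu = \frac{Wh}{\delta d+1}, \qquad \mu = \lfloor (1-\theta)\nu \rfloor, \qquad W' = W - \lceil \theta\mu \rceil . $$

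\begin{lemma} \label{lemma count}
Fix $\delta$, $\theta$ and an integer $b \geq 0$. If $d$ is large enough, and $W$ is large enough in terms of $d$, then:
\begin{enumerate}
\item At least $\Lambda(W)/2$ monomials of weight at most $W$ are products of $\mu$ diagonal monomials and one monomial of degree at most $3\theta\delta\nu$.
\item For a constant $C_0$ that depends only on $\delta$ and $b$,
$$ \sum_{\wt(\mathbf{c}) \leq W'} \left( \nu + |\mathbf{c}| + W' - \wt(\mathbf{c}) \right)^{b+1} \leq C_0 \, \nu^{b+1} \exp(-\theta h/4) \Lambda(W) . $$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M = \delta d$, and let $(\zeta_0, \zeta_{l,r})$ be uniformly distributed on the standard simplex with $M+1$ coordinates. Each coordinate has mean $1/(M+1)$, variance at most $1/(M+1)^2$ and $s$th moment at most $s!/(M+1)^s$. Distinct coordinates are negatively correlated. As $W \to \infty$, the number $\Lambda(W)$ is asymptotic to a constant times $W^M$, and for a uniformly random monomial of weight at most $W$, the vector $(r c_{l,r}/W)$ converges in distribution to $(\zeta_{l,r})$.

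For Item 1, let $B = \lceil 4\delta/\theta \rceil$. Split $\{1,\ldots,d\}$ into consecutive intervals $I_1,\ldots,I_B$, on each of which $\sum 1/r$ is within $1$ of $h/B$. The sum $\sum_{r \in I_s} \zeta_{l,r}/r$ has mean within $1/(M+1)$ of $h/(B(M+1))$, and variance less than $2/(M+1)^2$. Since $h \to \infty$ with $d$, Chebyshev's inequality shows that at least half of the monomials satisfy
$$ (1-\theta/2) \nu/B \leq \sum_{r \in I_s} c_{l,r} \leq (1+\theta/2)\nu/B, \quad \textrm{for all } l \textrm{ and } s . $$
From such a monomial and for each $s \leq B-\delta+1$, we may extract $\lfloor (1-\theta/2)\nu/B \rfloor$ diagonal monomials with $r_l \in I_{s+l-1}$. Different values of $s$ use different variables, so we obtain at least $\mu$ diagonal monomials. After removing $\mu$ of them, the degree is at most $(1+\theta/2)\delta\nu - \delta\mu \leq 3\theta\delta\nu$.

For Item 2, the limit of $\Lambda(W')/\Lambda(W)$ is $(1 - \theta(1-\theta)h/(M+1))^M \leq \exp(-\theta h/4)$. For a random monomial of weight at most $W'$, the bounded random variable $(|\mathbf{c}| + W' - \wt(\mathbf{c}))/W'$ converges in distribution to $\zeta_0 + \sum_{l,r} \zeta_{l,r}/r$. By Minkowski's inequality, the $L^{b+1}$-norm of the latter is at most $(b+1)(\delta h+1)/(M+1) \leq (b+1)(\delta+1)\nu/W$. The claim follows.
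\end{proof}

\begin{proposition} \label{prop interpolation}
One can compute $Q \in \mathcal{P}$ of bounded size, with nonzero image in $\R$, such that $Q(f) = 0$ for every $u$-rigid regular point $f$ of $X$.
\end{proposition}
\begin{proof}
Take the charts from Proposition \ref{prop charts}. Among the coordinates of order at most $j'$, choose a transcendence basis $w_1, \ldots, w_b$ of $\R_{j'}$ over $K$. Fix $\theta<1/4$ with $16\theta(1+5\delta D) < \eps$. It is important that no constant in Steps 1 and 2 depends on $d$ or $W$.

\textit{Step 1: A filtration.} Fix a chart. Consider the $\F[t]$-algebra generated by the coordinates of order at most $j'$ and by the inverse of one polynomial in $t$ and these coordinates. We choose this polynomial as the product of $S$, the numerator of $\Delta$ and the denominators in $\F[t]$ that occur. Then the algebra contains $(\det \mathbf{A})^{-1}$ and the entries of $\mathbf{A}$, $\partial\mathbf{A}$, $U_0$ and $\partial U_0$, and it lies in $\R_{j'}[1/\Delta]$. Moreover, the derivative of each generator is affine-linear in $Z_1$ over it.

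Let $\B_e$ be the $\F$-span of the monomials of degree at most $e$ in the generators, multiplied by powers $t^a$ with $a \leq eH$. For bounded $C$ and $C_1$, we have that
\begin{equation} \label{eq base}
\partial \B_e \subseteq \B_{e+C} + \sum_l \B_{e+C} Z_{l,1}, \qquad \dim_\F(\B_e) \leq C_1 H (e+1)^{b+1} .
\end{equation}
The first claim is the Leibniz rule. For the second, each generator $\gamma$ satisfies an equation of bounded size over $\F[t,w_1,\ldots,w_b]$. If $P$ is the product of the leading coefficients of these equations, then each $P\gamma$ satisfies a monic one. Reducing by the monic equations writes each element of $P^e \B_e$ as a combination of a bounded number of fixed monomials in the $P\gamma$. The coefficients have degree $O(e)$ in the $w_i$ and $O(eH)$ in $t$, which gives the bound.

Now define
$$ \Fil(s,e) = \sum_{\wt(\mathbf{c}) \leq s} \B_{e + C(|\mathbf{c}| + s - \wt(\mathbf{c}))} \, Z^{\mathbf{c}} . $$
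These spaces increase with $s$ and $e$, and
$$ \Fil(s,e) \Fil(s',e') \subseteq \Fil(s+s',e+e'), \qquad \partial \Fil(s,e) \subseteq \Fil(s+1,e) . $$
For the last inclusion, differentiating $Z^{\mathbf{c}}$ changes neither $|\mathbf{c}|$ nor $s - \wt(\mathbf{c})$, since $s$ also increases by one. Differentiating the coefficient costs $C$ by (\ref{eq base}), and increases one of these two numbers by one.

\textit{Step 2: Determinants.} We have that $\partial U - \mathbf{A} Z_1$ and $\partial \mathbf{A}$ have entries in $\B_{e_0}$, for a bounded $e_0$. By the Leibniz rule, $\partial^r U - \mathbf{A} Z_r$ has entries in $\Fil(r-1,e_0)$ for all $r \geq 1$. For $\mathbf{r} = (r_1 < \cdots < r_\delta)$ with sum $|\mathbf{r}|$, define
$$ \Gamma_{\mathbf{r}} = \det(Z_{r_1}, \ldots, Z_{r_\delta}), \qquad \widetilde{\Gamma}_{\mathbf{r}} = \frac{\det(\partial^{r_1}U, \ldots, \partial^{r_\delta}U)}{\det \mathbf{A}}, \qquad \rho_{\mathbf{r}} = \Gamma_{\mathbf{r}} - \widetilde{\Gamma}_{\mathbf{r}} . $$
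Expanding the second determinant, we obtain a bounded $e_1$, independent of $\mathbf{r}$, such that
\begin{equation} \label{eq weight drop}
\widetilde{\Gamma}_{\mathbf{r}} \in \Fil(|\mathbf{r}|,e_1), \qquad \rho_{\mathbf{r}} \in \Fil(|\mathbf{r}|-1,e_1) .
\end{equation}
Suppose that the chart is usable at $(f,v)$ with gain $\lambda_v \geq \beta_v$. All derivatives of $U(f)$ are integral at $v$, and $\Gamma_{\mathbf{r}}(f)$ is a polynomial of degree at most $\delta\kappa$. Hence
\begin{equation} \label{eq local orders}
\ord_v(\widetilde{\Gamma}_{\mathbf{r}}(f)) \geq \lambda_v, \qquad \ord_v(\rho_{\mathbf{r}}(f)) \geq \beta_v .
\end{equation}

\textit{Step 3: The linear system.} For each monomial $Z^{\mathbf{c}}$ in Item 1 of Lemma \ref{lemma count}, fix a factorization as given there. Let $Q_{\mathbf{c}}$ be obtained by replacing each of its $\mu$ diagonal factors by the corresponding $\Gamma_{\mathbf{r}}$. For the lexicographic order with $Z_{1,1} > Z_{1,2} > \cdots > Z_{1,d} > Z_{2,1} > \cdots$, the leading monomial of $Q_{\mathbf{c}}$ is $Z^{\mathbf{c}}$. Therefore the elements
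\begin{equation} \label{eq basis}
t^a \, \mathfrak{m} \, Q_{\mathbf{c}}, \qquad a \leq \theta\nu H, \quad \mathfrak{m} \textrm{ a monomial in } w_1,\ldots,w_b \textrm{ of degree at most } \theta\nu,
\end{equation}
are linearly independent over $\F$ in $\R$. They span a space $\mathcal{Q}$ of dimension at least $(\theta\nu)^{b+1} H \Lambda(W)/(2 \cdot b!)$.

Given a chart, substitute $\Gamma_{\mathbf{r}} = \widetilde{\Gamma}_{\mathbf{r}} + \rho_{\mathbf{r}}$ in the $\mu$ determinants of an element (\ref{eq basis}), and expand. Define its \textit{low part} as the sum of the terms with at least $\theta\mu$ factors $\rho_{\mathbf{r}}$, and extend this definition linearly to $\mathcal{Q}$. By (\ref{eq weight drop}), low parts lie in $\Fil(W', e_1\mu + \lceil \theta\nu \rceil)$, and they involve only the $Z_r$ with $r \leq d$. By (\ref{eq base}) and Item 2 of Lemma \ref{lemma count}, they lie in a space of dimension at most
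$$ C_2 H \nu^{b+1} \exp(-\theta h/4) \Lambda(W), $$
where $C_2$ is bounded and independent of $d$ and $W$.

Choose $d$, and then $W$, so large that the sum of these dimensions over all charts is less than $\dim(\mathcal{Q})$, and that $\mu \geq \nu/2$. Both $d$ and $W$ are bounded. Then there is a nonzero $Q \in \mathcal{Q}$ whose low part is zero in every chart. After clearing denominators and taking normal forms modulo $\mathfrak{p}$, we find it by solving a linear system over $\F$ with $O(H)$ equations and unknowns.

\textit{Step 4: Vanishing.} Let $f$ be a $u$-rigid regular point. At each place $v$, expand $Q$ in the chart chosen in Proposition \ref{prop charts}. Only terms with fewer than $\theta\mu$ factors $\rho_{\mathbf{r}}$ remain. The factors of (\ref{eq basis}) other than the determinants evaluate to a polynomial of degree at most $\theta\nu(H + \kappa + 3\delta\kappa)$. By (\ref{eq local orders}) and $\lambda_v \geq \beta_v$,
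$$ \ord_v(Q(f)) \geq (1-\theta)\mu\lambda_v + \theta\mu\beta_v $$
for finite $v$, and the same holds at $\infty$ after subtracting $\theta\nu(H+\kappa+3\delta\kappa)$ on the right. If $Q(f) \neq 0$, then summing over all places and using (\ref{eq gains}) gives
$$ 0 \geq (1-\theta)\mu u/4 - \theta\nu(H + 5\delta\kappa) \geq \nu H \left( \eps/16 - \theta(1+5\delta D) \right) > 0 . $$
Hence $Q(f) = 0$.
\end{proof}

\section{Listing the rigid polynomials} \label{sec proof}

In this section, we iterate Proposition \ref{prop interpolation} until no free unknown is left.

\begin{proposition} \label{prop terminal}
One can compute a bounded number of systems
\begin{equation} \label{eq terminal}
S \, Y_l^{(j+1)} = A_l, \qquad l = 1,2,\ldots,N,
\end{equation}
where $S$ and the $A_l$ have bounded size, order at most $j$ and coefficients in $\F[t]$, such that every $u$-rigid $f$ satisfies one of them with $S(f) \neq 0$.
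\end{proposition}
\begin{proof}
A \textit{node} is a triple $(j,V,\delta_0)$, where $V \subseteq J_j$ is irreducible and locally closed, and all fibres of $V \to J_{j-1}$ have dimension at most $\delta_0$. It \textit{contains} $f$ if $J_j f \in V$. Its \textit{type} is
$$ \left( \delta_0, \ (\dim(V) - \delta_0 j)_+, \ \dim(V) \right) \in \mathbb{N}^3, $$
and types are ordered lexicographically. We start from $(D,J_D,N)$. We replace each node by children of smaller type, and possibly one system (\ref{eq terminal}), which together account for all of its $u$-rigid points. Note that the components of a proper closed subset of $V$, with the same $j$ and $\delta_0$, have smaller type.

Let $X$ be the closure of $V$. If $X$ is not a kernel, then some $G$ of order less than $j$ vanishes on $X$ while $\partial G$ does not. Such a $G$ is found among the generators of the elimination ideal. Every $f$ in the node satisfies $(\partial G)(f) = 0$, and we take as children the components of $V \cap \{\partial G = 0\}$.

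If $X$ is a kernel, then $\delta \leq \delta_0$. We take as children the components of $V \cap \{S=0\}$, so that only regular points are left. If $\delta = 0$, these satisfy a system (\ref{eq terminal}) by Lemma \ref{lemma kernel}.

If $\delta \geq 1$, take $Q$ from Proposition \ref{prop interpolation}, and a bounded $j''>j$ that is at least the order of $Q$. Let $V'' \subseteq J_{j''}$ be the set of points over $V \cap \{S \neq 0\}$ whose coordinates are given by the images of the $Y_l^{(r)}$ in $\R$. It is the product of $V \cap \{S \neq 0\}$ and an affine space of dimension $\delta(j''-j)$, and its fibres over $J_{j''-1}$ have dimension $\delta$. We add the children $(j'',V',\delta)$, for the components $V'$ of $V'' \cap \{Q=0\}$. They contain all $u$-rigid regular points in the node. Since $Q$ is nonzero on $V''$,
$$ \dim(V') - \delta j'' < \dim(V) - \delta j . $$
The right-hand side is positive by Item 3 of Lemma \ref{lemma kernel}. Thus the type decreases, whether $\delta<\delta_0$ or $\delta = \delta_0$.

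The number, orders and sizes of the children are bounded in terms of the order and size of the parent. In particular, only finitely many types are possible for them. By well-founded induction on the type, the whole tree has a bounded number of nodes, all of bounded size.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th rigid}]
First assume that $\kappa$ exceeds all bounded quantities above. Then our assumption on the characteristic holds, and it suffices to consider one system (\ref{eq terminal}), with $j<\kappa$.

Differentiating the system repeatedly expresses $Y_l^{(r)}$, for $j < r \leq \kappa$, as a polynomial of degree $O(\kappa)$ in the coordinates of $J_j$, divided by $S^{2\kappa}$. Let $\tau$ be algebraic over $\F$, and let $\mathbf{w}$ be a vector of $N(j+1)$ initial values with $S(\tau,\mathbf{w}) \neq 0$. Since $\kappa!$ is invertible, these formulas and Taylor's formula at $\tau$ define a vector $f_{\mathbf{w}}$ of polynomials of degree at most $\kappa$. The map $\mathbf{w} \mapsto f_{\mathbf{w}}$ is injective. Every solution $f$ of degree at most $\kappa$ with $S(f)(\tau) \neq 0$ is of this form.

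For Item 1, the nonzero polynomial $S(f)$ has degree $O(H)$. Hence a suitable $\tau$ exists in an extension of $\F_q$ of size $O(qH)$. We try all $\tau$ and $\mathbf{w}$ over this extension.

For Item 2, take finitely many solutions $f$ with $S(f) \neq 0$ and $T_u(f)=0$, and one $\tau$ that is suitable for all of them. A condition $\phi(f) \in O_v$ is automatic unless $v$ is $\infty$ or divides the denominator of $\phi$. The remaining conditions are given by a total of $O(H)$ equations of bounded degree in the coefficients of $f$. As $T_u(f)=0$, the equations that $f$ satisfies have zero tangent space at $f$, so $f$ is an isolated solution of them. Substituting $f_{\mathbf{w}}$, we obtain $O(H)$ hypersurfaces of degree $O(H)$ in the space of initial values, such that each of our points is isolated in the intersection of some of them. Such a point is reached from the whole space in $N(j+1)$ steps, each of which cuts properly with one hypersurface and takes a component. By B\'ezout's inequality, there are at most $O(H^2)^{N(j+1)}$ such points.

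Finally, if $\kappa$ is bounded, then Item 1 is exhaustive search. For Item 2, we apply the last argument directly to the $N(\kappa+1)$ coefficients of $f$.
\end{proof}

\begin{example} \label{ex mordell}
Let $P \in \F[t]$ be squarefree of degree $H \geq 60$, in characteristic zero or larger than $3H$. Then Mordell's equation $f_2^2 = f_1^3 + P$ has at most $H^{O(1)}$ solutions in $\F[t]^2$, with an absolute exponent. See \cite{GHL} for bounds obtained by descent.

Indeed, $f_1$ and $f_2$ are coprime, and the Mason--Stothers theorem shows that $r = \lceil \max\{\deg(f_1)/2, \deg(f_2)/3\} \rceil$ lies between $H/6$ and $H$. For each $r$, take $\kappa = 3H$, $u = \lceil H/12 \rceil$ and
$$ \Phi = \{ t^{-2r}Y_1, \ t^{-3r}Y_2, \ t^{10H}(Y_2^2 - Y_1^3 - P) \} . $$
The last element forces $g \in T_u(f)$ to be $(2f_2 G, 3f_1^2 G)$, with $G \in \F[t]$. The other two give $\deg(G) < u+4-r \leq 0$. Hence $T_u(f)=0$, and Theorem \ref{th rigid} applies.
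\end{example}

\section{List decoding of linearized Reed--Solomon codes} \label{sec decoding}

In this section, we apply Theorem \ref{th rigid} to rank errors. From now on, $\F = \F_q$, the block size $m$ and $0<\eps \leq 1$ are fixed, and $\ell$ is large enough in terms of them. Implied constants depend only on $m$ and $\eps$. We take $H = \ell$.

\begin{lemma} \label{lemma rank}
Let $b_1,\ldots,b_\ell \in \F_q$ be distinct. For each $i$, let $R_i$ be a matrix of bounded dimensions, and let $L_i(f)$ be a matrix of the same dimensions whose entries are linear forms in the values $f_l^{(r)}(b_i)$, with $r$ bounded. One can compute a set $\Phi$, of bounded cardinality and size, such that for all $f$ and all $g \in T_u(f)$,
\begin{equation} \label{eq tangent rank}
L_i(g) \left( \ker(E_i) \right) \subseteq {\rm Im}(E_i), \qquad \textrm{where } E_i = L_i(f) - R_i .
\end{equation}
\end{lemma}
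\begin{proof}
Pad the matrices with zeros to a common shape. Lagrange interpolation gives a matrix $\mathbf{E}$ over $\mathcal{P}$, of degree less than $\ell$ in $t$, such that $\mathbf{E}(f)(b_i) = E_i$ for all $f$ and $i$. Let $\Phi$ consist of all minors of $\mathbf{E}$, divided by $\prod_i (t-b_i)$. If $\Rk(E_i) = e$, then the elements coming from minors of order $e+1$ are regular at $b_i$. So the differentials of these minors at $E_i$ vanish on $L_i(g)$. In bases where $E_i$ is ${\rm diag}(I_e,0)$, this says that the lower right block of $L_i(g)$ is zero, which is (\ref{eq tangent rank}).
\end{proof}

Let $\sigma$ generate the Galois group of $\F_{q^m}$ over $\F_q$, and let $\A = \F_{q^m}[x;\sigma]$, with $xa = \sigma(a)x$. The element $t = x^m$ is central, and $\A$ is a free $\F_q[t]$-module of rank $m^2$. Choose $a_1,\ldots,a_\ell \in \F_{q^m}^*$ with distinct norms $b_1,\ldots,b_\ell \in \F_q^*$, that is, in distinct conjugacy classes. In particular, $\ell<q$. Sending $x$ to $a_i\sigma$ defines a ring morphism
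$$ \pi_i : \A \longrightarrow {\rm End}_{\F_q}(\F_{q^m}), $$
which is onto with kernel $(t-b_i)\A$. Every nonzero $G \in \A$ satisfies
\begin{equation} \label{eq zeros}
\sum_{i=1}^\ell \dim \ker(\pi_i(G)) \leq \deg(G) .
\end{equation}
See \cite{linearizedRS, caruso} for these facts.

\begin{definition}[\textbf{Linearized Reed--Solomon codes} \cite{linearizedRS}]
Let $V_i \subseteq \F_{q^m}$ be $\F_q$-subspaces of dimensions $\eta_i$, and let $k \leq n = \sum_i \eta_i$. The code consists of the lists $(\pi_i(F)|_{V_i})_{i=1}^\ell$, for $F \in \A$ with $\deg(F)<k$. Its blocks are square if $\eta_i = m$ for all $i$. The error profile of a codeword, relative to a received word $(R_i)_{i=1}^\ell$, is the list of ranks $e_i = \Rk(\pi_i(F)|_{V_i} - R_i)$. Their sum is the sum-rank distance between the two words.
\end{definition}

\begin{theorem}[\textbf{List decoding}] \label{th LRS decoding}
Consider any linearized Reed--Solomon code in characteristic larger than $k/m$, or over a prime field $\F_q$. Given a received word, one can find in deterministic time $q^{O(1)}$ all codewords whose error profile satisfies
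\begin{equation} \label{eq threshold}
\sum_{i=1}^\ell (\eta_i - 2e_i)_+ \geq k + \eps\ell .
\end{equation}
There are at most $\ell^{O(1)}$ of them.
\end{theorem}
\begin{proof}
Write $F = \sum_{r<m} P_r(t)x^r$, with $P_r \in \F_{q^m}[t]$. Expanding the $P_r$ in a basis over $\F_q$ identifies $F$ with a vector $f$ of $N = m^2$ polynomials of degree at most $\kappa = \lfloor (k-1)/m \rfloor < \ell$. Under either hypothesis, $\kappa$ is less than the characteristic. The map $\pi_i(F)|_{V_i}$ is linear in $f(b_i)$. Take $\Phi$ from Lemma \ref{lemma rank}, and $u = \lceil \eps\ell/(2m) \rceil$.

Suppose that $F$ satisfies (\ref{eq threshold}). An element of $T_u(f)$ corresponds to $G \in \A$ with $\deg(G) < m(\kappa+u+1) \leq k+\eps\ell$. By (\ref{eq tangent rank}), $\pi_i(G)$ maps a space of dimension $\eta_i - e_i$ into one of dimension $e_i$. So its kernel has dimension at least $(\eta_i-2e_i)_+$, and $G=0$ by (\ref{eq zeros}). Thus $T_u(f) = 0$. We apply Theorem \ref{th rigid}, and discard the outputs that are not codewords satisfying (\ref{eq threshold}).
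\end{proof}

The same argument applies to evaluation by remainder division \cite{lam-leroy, source}, in the Hamming metric. Recall that a nonzero skew polynomial $G$ has at most $\deg(G)$ zeros in a P-independent set.

\begin{corollary}[\textbf{Skew Reed--Solomon codes}]
Let $c_1,\ldots,c_n \in \F_{q^m}$ be P-independent, with $n$ large, and assume that the characteristic is larger than $k/m$. Given $R_1,\ldots,R_n \in \F_{q^m}$, one can find in time $q^{O(1)}$ all $F \in \A$ with $\deg(F)<k$ such that $F(c_i) = R_i$ for at least $k+\eps n$ indices $i$. There are at most $n^{O(1)}$ of them.
\end{corollary}
\begin{proof}
If $c_i$ has norm $b$, then $x-c_i$ is a right divisor of $t-b$. Hence $F(c_i)$ is linear in $f(b)$, and at most $m$ of the points have norm $b$. Take $H=n$ and $Z = \prod_b (t-b)$, over the norms that occur. Interpolating over these norms, the $\F_q$-coordinates of all differences $F(c_i) - R_i$ are represented by $m^2$ affine-linear elements of $\mathcal{P}$. Let $\Phi$ consist of their quotients by $Z$, and let $u = \lceil \eps n/(2m) \rceil$. A tangent vector has degree less than $k+\eps n$ and vanishes at all points of agreement, so it is zero.
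\end{proof}

\section{Exponential lists and the exact radius} \label{sec lists}

In this section, we show that (\ref{eq threshold}) is the exact threshold for square blocks, for every code and every error profile. The large lists come from a commutative subfield of the division ring $\A \otimes_{\F_q[t]} K$ that splits at all evaluation points and has small genus.

\begin{lemma} \label{lemma subfield}
Assume that the characteristic does not divide $m$. There is a cyclic extension $L$ of $K$, of degree $m$ and genus $O(1+\ell/\log q)$, in which $b_1,\ldots,b_\ell$ split completely and $0$ and $\infty$ are inert.
\end{lemma}
\begin{proof}
Let $q' = q^e$, with $e \leq m$, be such that $m$ divides $q'-1$. Let $\chi_0(z) = z^{(q'-1)/m}$, which maps $\F_{q'}^*$ onto the $m$th roots of unity, and let $\omega$ be a primitive one. Set $b_0 = 0$. We first find a monic $G \in \F_{q'}[t]$, of degree $r$ divisible by $m$, such that
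\begin{equation} \label{eq symbols}
\chi_0(G(b_0)) = 1, \qquad \chi_0(G(b_i)) = \omega^{-1} \quad \textrm{for } 1 \leq i \leq \ell .
\end{equation}
The vector $(\chi_0(G(b_i)))_{i=0}^\ell$ defines a quotient of order $m^{\ell+1}$ of the group of units modulo $\prod_{i=0}^\ell (t-b_i)$. Sum each character of this quotient over the monic polynomials of degree $r$, with von Mangoldt weights. The trivial character gives at least $(q')^r - \ell - 1$. By Weil's theorem, each other sum has absolute value at most $(\ell+1)(q')^{r/2}$, see \cite[Ch. 4]{rosen}. By orthogonality, $G$ exists once $(q')^{r/2} > (\ell+1)m^{\ell+1}$. So we may take $r = O(1+\ell/\log q)$.

For $g \in \F_q[t]$ prime to $G$, set $\chi_1(g) = \chi_0(\prod_\alpha g(\alpha))$, where $\alpha$ runs over the roots of $G$ with multiplicity. This is a Dirichlet character modulo the norm of $G$, which has degree $er$. It is trivial on $\F_q^*$, because $m$ divides $r$. By class field theory \cite[Ch. 9 and 12]{rosen}, it corresponds to a cyclic extension of $K$ in which $\infty$ splits completely. The character $\omega^{\deg(g)}$ corresponds to the constant extension of degree $m$.

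Let $L$ correspond to the product $\chi(g) = \omega^{\deg(g)} \chi_1(g)$. The place $\infty$ is unramified with Frobenius of order $m$, so $L$ has degree $m$ and $\infty$ is inert. Since $\chi(t-b) = \omega \chi_0(G(b))$, Equation (\ref{eq symbols}) gives the behaviour at $b_0,\ldots,b_\ell$. In particular, the constant field of $L$ is $\F_q$. The ramification is tame and occurs at places of total degree at most $er$. The Riemann--Hurwitz formula gives the bound on the genus.
\end{proof}

\begin{theorem}[\textbf{Exponential lists}] \label{th LRS lists}
Consider any linearized Reed--Solomon code with square blocks, in characteristic not dividing $m$. Let $0 \leq e_1,\ldots,e_\ell \leq m$ be integers with
$$ \sum_{i=1}^\ell (m-2e_i)_+ \leq k - \eps\ell . $$
Then there is a received word $(R_i)_i$ such that $q^{\Omega(\ell)}$ codewords satisfy $\Rk(\pi_i(F) - R_i) \leq e_i$ for all $i$.
\end{theorem}
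\begin{proof}
The ring $\A \otimes K$ is a cyclic division algebra of degree $m$, ramified only at $0$ and $\infty$. The reduced norm of a nonzero $z \in \A$ is a polynomial $\Nrd(z) \in \F_q[t]$ of degree $\deg(z)$, and $z^{\#} = \Nrd(z) z^{-1}$ lies in $\A$ and has degree $(m-1)\deg(z)$, see \cite{CLB}.

\textit{Step 1: The subfield.} The field $L$ in Lemma \ref{lemma subfield} has local degree $m$ at both ramified places. So it embeds in $\A \otimes K$ by the Hasse principle \cite[Sec. 32]{reiner}. Let $O_L$ be the integral closure of $\F_q[t]$ in $L$. The left $\A$-module $\A O_L$ is finitely generated, and thus equals $\A z_0$ for some $z_0$, because left ideals of $\A$ are principal. Then $z_0 O_L z_0^{-1} \subseteq \A$. After conjugating, we may assume that $O_L = L \cap \A$.

It follows that $\pi_i$ embeds $O_L/(t-b_i) \cong \F_q^m$ in ${\rm End}_{\F_q}(\F_{q^m})$, as the diagonal matrices in some basis. Choose a subspace $P_i$ of dimension $m-e_i$ that is invariant under $\pi_i(O_L)$.

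\textit{Step 2: Two auxiliary skew polynomials.} For a uniformly random $B \in \A$ of degree less than $m$, each $\pi_i(B)$ is uniformly random. The induced map $P_i \to \F_{q^m}/P_i$ fails to have maximal rank with probability less than $1/(q-1)$. Since $\ell \leq q-1$, some $B$ gives maximal rank for all $i$. We may take $B \neq 0$, because if $B=0$ works then every $B$ does. Then
$$ \dim \left( P_i \cap \pi_i(B)P_i \right) \leq (m-2e_i)_+ . $$
By linear algebra over $\F_{q^m}$, there is a nonzero $A \in \A$ of degree at most $\sum_i (m-2e_i)_+$ such that $\pi_i(A)$ vanishes on $P_i \cap \pi_i(B)P_i$ for all $i$.

\textit{Step 3: The list.} Let $r = \lfloor \eps\ell/(8m^2) \rfloor$ and $\mathcal{V} = \{ w \in O_L \mid \deg(w) \leq mr \}$. The field $L$ has one place above $\infty$, of degree $m$, and $\mathcal{V}$ consists of the elements of $O_L$ with a pole of order at most $r$ there. So $\dim(\mathcal{V}) \geq mr+1-\gamma$, where $\gamma$ is the genus of $L$. Note that $\gamma = o(\ell)$, since $q>\ell$.

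At least half of the pairs $(w_1,w_2) \in \mathcal{V}^2$ satisfy $w_1 \neq 0$ and $z = w_1 + Bw_2 \neq 0$. As $\deg(z) < mr+m$, there is a nonzero $G \in \F_q[t]$ such that $\Nrd(z) = G$ for at least $q^{mr-2\gamma-m+2}/2$ of these pairs. Let $G_0$ be the product of the $t-b_i$ that divide $G$. To each such pair, we associate
$$ F = G_0 \, A \, w_1 \, z^{\#} \in \A . $$
Its degree is at most $\deg(A) + 2m^2(r+1) < k$.

If $G(b_i)=0$, then $\pi_i(F) = 0$, and we take $R_i=0$. Otherwise, we take a linear map $R_i$ such that
$$ R_i \left( p + \pi_i(B)p' \right) = G_0(b_i) G(b_i) \, \pi_i(A)p, \qquad \textrm{for } p,p' \in P_i . $$
It exists by the choice of $A$, and it does not depend on $(w_1,w_2)$. For $p \in P_i$, both $\pi_i(w_1)p$ and $\pi_i(w_2)p$ lie in $P_i$. Therefore
$$ \pi_i(F) \pi_i(z) p = G_0(b_i) G(b_i) \, \pi_i(A)\pi_i(w_1)p = R_i \, \pi_i(z) p . $$
Since $\pi_i(z)$ is invertible, we conclude that $\Rk(\pi_i(F) - R_i) \leq e_i$.

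\textit{Step 4: Counting.} The skew polynomial $F$ determines $z w_1^{-1} = 1 + Bw_2w_1^{-1}$. Hence it determines $w_2w_1^{-1}$ and $\Nrd(w_1) = G/\Nrd(zw_1^{-1})$. At most $m^{mr}$ ideals of $O_L$ have a given norm of degree at most $mr$, and the units of $O_L$ are $\F_q^*$. So each $F$ comes from fewer than $q \, m^{mr}$ pairs. We obtain at least $(q/m)^{mr} q^{-2\gamma-m} = q^{\Omega(\ell)}$ distinct codewords.
\end{proof}

For even $m$, there is an elementary construction that works in every characteristic. Like those in \cite{RWZ, PR}, it uses an intermediate field.

\begin{proposition} \label{prop even}
Let $m$ be even, and let $r \leq \ell$ and $s \leq \ell$ be non-negative integers with $m(r+s)<k$. Every linearized Reed--Solomon code with square blocks has $2^r$ codewords within distance $(\ell-s)m/2$ of some word.
\end{proposition}
\begin{proof}
Let $q' = q^{m/2}$. Choose $r$ distinct conjugate pairs $\{\alpha_j, \alpha_j^{q'}\}$ in $\F_{q^m} \setminus \F_{q'}$. Picking one root from each pair gives $2^r$ monic polynomials $P \in \F_{q^m}[t] \subseteq \A$ of degree $r$ in $t$, all with the same norm to $\F_{q'}[t]$. Fix one of them, $P_0$. By Hilbert's Theorem 90, the map $\beta \mapsto P(b_i)\beta - P_0(b_i)\beta^{q'}$ has rank $m/2$ over $\F_q$. Multiplying the $P$, and the received maps $\beta \mapsto P_0(b_i)\beta^{q'}$, by $\prod_{i \leq s}(t-b_i)$ and its values removes the errors in the first $s$ blocks.
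\end{proof}

\begin{corollary}[\textbf{The list-decoding radius}] \label{cor radius}
Consider any linearized Reed--Solomon code with $\ell$ square blocks, length $n = m\ell$ and dimension $k \geq \eps\ell$. Define
$$ \tau^* = \frac{n-k}{2} \quad \textrm{if } m \textrm{ is even}, \qquad \tau^* = \max\left\{ \frac{n-k}{2}, \frac{n+\ell}{2} - k \right\} \quad \textrm{if } m \textrm{ is odd}. $$
\begin{enumerate}
\item If the characteristic is larger than $k/m$, or $q$ is prime, then the code is list decodable up to radius $\tau^* - \eps\ell$ in time $q^{O(1)}$, with lists of size $\ell^{O(1)}$.
\item If $m$ is even, or the characteristic does not divide $m$, then some ball of radius $\tau^*+\eps\ell$ contains $2^{\Omega(\ell)}$ codewords. This holds in particular under the hypothesis of Item 1.
\end{enumerate}
\end{corollary}
\begin{proof}
For every integer $e$, we have that $(m-2e)_+ \geq m-2e$ and, if $m$ is odd, that $(m-2e)_+ \geq (m+1)/2 - e$. Summing over the blocks, Item 1 follows from Theorem \ref{th LRS decoding}.

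For even $m$, Item 2 follows from Proposition \ref{prop even}, with $r = \lfloor \eps\ell/(2m) \rfloor$ and $s = \lfloor (k-1)/m \rfloor - r$. For odd $m$, start from the zero profile and increase one entry at a time, first raising all entries to $(m-1)/2$ and then to $(m+1)/2$. The sum $\sum_i (m-2e_i)_+$ starts at $n$. It drops by two in each step until it equals $\ell$, and by one afterwards. So it is at most $k - \eps\ell/2$ after at most $\tau^* + \eps\ell/2 + 1$ steps, and Theorem \ref{th LRS lists} applies. Finally, under the hypothesis of Item 1, the characteristic exceeds $m$ because $\ell$ is large.
\end{proof}

\section{Explicit codes that achieve capacity} \label{sec capacity}

In this section, we give codes without the obstruction of Section \ref{sec lists}. Fix $\eta \leq m$ and distinct $b_1,\ldots,b_\ell \in \F_q$. For $f \in \F_q[t]$, let $L_i(f)$ be the $m \times \eta$ matrix whose entries, in any fixed order, are
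$$ f(b_i), \ f'(b_i), \ \ldots, \ f^{(m\eta-1)}(b_i) . $$
Let $\mathcal{C}_k$ consist of the lists $(L_i(f))_{i=1}^\ell$ with $\deg(f)<k$, where $k \leq m\eta\ell$. In characteristic at least $m\eta\ell$, this is a multiplicity code of dimension $k$ over $\F_q$ and rate $k/(m\eta\ell)$.

\begin{theorem}[\textbf{Capacity}] \label{th capacity}
The following hold:
\begin{enumerate}
\item Assume that the characteristic is at least $m\eta\ell$. Given a received word, one can find in deterministic time $q^{O(1)}$ all codewords of $\mathcal{C}_k$ whose error profile satisfies
$$ \sum_{i=1}^\ell (m-e_i)(\eta-e_i) \geq k+\eps\ell . $$
\item Let $0 \leq e_i \leq \eta$ be integers with $\sum_i (m-e_i)(\eta-e_i) \leq k - \eps\ell$. For any code in $(\F_q^{m \times \eta})^\ell$ with $q^k$ words, there is a received word for which at least $q^{\eps\ell}4^{-\ell}$ codewords have errors of ranks at most $e_1,\ldots,e_\ell$.
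\end{enumerate}
\end{theorem}
\begin{proof}
For Item 1, we may assume that $k+\eps\ell \leq m\eta\ell$. Take $N=1$, $\kappa = k-1$, $u = \lceil \eps\ell/2 \rceil$ and $\Phi$ as in Lemma \ref{lemma rank}. Let $f$ satisfy the inequality, and write $c_i = (m-e_i)(\eta-e_i)$ and $s = \dim(T_u(f))$. We bound $s$ by the Wronskian argument of \cite{GK}, assuming that $s>m\eta$.

The polynomials in $T_u(f)$ have degree less than the characteristic. So the Wronskian of a basis is nonzero, and its degree is at most $s(k+u)$. By (\ref{eq tangent rank}), the map $L_i$ has rank at most $m\eta - c_i$ on $T_u(f)$. Choose a basis with orders of vanishing $o_1 < \cdots < o_s$ at $b_i$. At most $m\eta-c_i$ of them are less than $m\eta$, hence $o_r \geq r-1+c_i$ for $r > m\eta - c_i$. Thus the Wronskian vanishes at $b_i$ to order at least $\sum_r (o_r-r+1) \geq c_i(s-m\eta)$. Summing over $i$ gives
$$ (s-m\eta)(k+\eps\ell) \leq s(k+u) . $$
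Therefore $s(\eps\ell - u) \leq (m\eta)^2\ell$, and $s$ is bounded. So $f$ is $u$-rigid, and Theorem \ref{th rigid} applies.

For Item 2, a random $m \times \eta$ matrix has rank at most $e$ with probability at least $q^{-(m-e)(\eta-e)}/4$. The claim follows by averaging over all received words.
\end{proof}

\begin{corollary}
Let $R(\rho)$ be the piecewise linear function that agrees with $(1-\rho)(1-\rho\eta/m)$ at the multiples of $1/\eta$ in $[0,1]$. Over a prime field of size $q \geq m\eta\ell$, the codes $\mathcal{C}_k$ of rate at most $R(\rho)-\eps$ are list decodable in time $q^{O(1)}$ up to sum-rank distance $\rho\eta\ell$. Over such a field, every code of rate at least $R(\rho)+\eps$ has $q^{\Omega(\ell)}$ codewords in some ball of this radius.
\end{corollary}
\begin{proof}
By convexity, the minimum of $\sum_i (m-e_i)(\eta-e_i)$ over the profiles with $\sum_i e_i \leq \rho\eta\ell$ is $m\eta\ell R(\rho) + O(1)$. Apply Theorem \ref{th capacity}.
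\end{proof}

For square blocks, $R(\rho) \geq (1-\rho)^2$, so the radius at rate $R$ is at least $1-\sqrt{R}-\eps$. For instance, with $4 \times 4$ blocks and rate just below $1/16$, these codes correct a fraction $3/4$ of errors. By Corollary \ref{cor radius}, linearized Reed--Solomon codes of that rate stop at about $15/32$.

\section{Conclusion and open problems}

We have shown that rigid vectors of polynomials can be listed in polynomial time in large characteristic (Theorem \ref{th rigid}). For blocks of fixed size, this gives a list decoder for linearized Reed--Solomon codes (Theorem \ref{th LRS decoding}), whose radius is optimal for square blocks (Theorem \ref{th LRS lists}), and explicit codes that achieve capacity in the sum-rank metric (Theorem \ref{th capacity}). The following questions remain:
\begin{enumerate}
\item The exponent in Theorem \ref{th rigid} comes from a well-founded recursion, and we have not estimated it. Can it be made small enough to allow blocks that grow with the length?
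\item Does Theorem \ref{th LRS decoding} hold in small characteristic? For $m=1$, this is the corresponding question for Reed--Solomon codes.
\item For rectangular blocks, what is the exact radius of linearized Reed--Solomon codes, and how does it depend on the subspaces $V_i$?
\item We do not claim that the codes in Theorem \ref{th capacity} attain the sum-rank Singleton bound. Can a code with square blocks of size $m>1$ attain both this bound and the list-decoding capacity?
\end{enumerate}

\small
\begin{thebibliography}{99}

\bibitem{BCPZZ} J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang and K. Z. Zheng. Algorithmic list decoding of Reed--Solomon codes up to capacity. arXiv:2609.08005, 2026.

\bibitem{caruso} X. Caruso. Residues of skew rational functions and linearized Goppa codes. arXiv:1908.08430, 2019.

\bibitem{CLB} X. Caruso and J. Le Borgne. A new faster algorithm for factoring skew polynomials over finite fields. \textit{J. Symbolic Comput.}, 79, 2017.

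\bibitem{demailly1} J.-P. Demailly. Holomorphic Morse inequalities and the Green--Griffiths--Lang conjecture. \textit{Pure Appl. Math. Q.}, 7, 2011.

\bibitem{demailly2} J.-P. Demailly. Towards the Green--Griffiths--Lang conjecture. In \textit{Analysis and Geometry}, Springer, 2015.

\bibitem{GTZ} P. Gianni, B. Trager and G. Zacharias. Gr\"obner bases and primary decomposition of polynomial ideals. \textit{J. Symbolic Comput.}, 6, 1988.

\bibitem{GHL} J. Gillibert, E. Hallouin and A. Levin. Integral points on elliptic curves with $j$-invariant $0$ over $k(t)$. arXiv:2306.11353, 2023.

\bibitem{GG} M. Green and P. Griffiths. Two applications of algebraic geometry to entire holomorphic mappings. In \textit{The Chern Symposium 1979}, Springer, 1980.

\bibitem{GK} V. Guruswami and S. Kopparty. Explicit subspace designs. \textit{Combinatorica}, 36, 2016.

\bibitem{GS} V. Guruswami and M. Sudan. Improved decoding of Reed--Solomon and algebraic-geometry codes. \textit{IEEE Trans. Inform. Theory}, 45, 1999.

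\bibitem{jeronimo} F. G. Jeronimo. Algorithmic list decoding at capacity and optimal proximity gaps for Reed--Solomon codes. arXiv:2609.05870, 2026.

\bibitem{kopparty} S. Kopparty. List-decoding multiplicity codes. \textit{Theory Comput.}, 11, 2015.

\bibitem{lam-leroy} T. Y. Lam and A. Leroy. Vandermonde and Wronskian matrices over division rings. \textit{J. Algebra}, 119, 1988.

\bibitem{lando} B. A. Lando. Jacobi's bound for the order of systems of first order differential equations. \textit{Trans. Amer. Math. Soc.}, 152, 1970.

\bibitem{lenstra} A. K. Lenstra. Factoring multivariate polynomials over finite fields. \textit{J. Comput. System Sci.}, 30, 1985.

\bibitem{LBW} Y. Liu, A. Baumeister and A. Wachter-Zeh. On the list-decodability of random (linear) sum-rank metric codes. arXiv:2503.10234, 2025.

\bibitem{linearizedRS} U. Mart{\'i}nez-Pe\~nas. Skew and linearized Reed--Solomon codes and maximum sum rank distance codes over any division ring. \textit{J. Algebra}, 504, 2018.

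\bibitem{source} U. Mart{\'i}nez-Pe\~nas and F. R. Kschischang. Evaluation and interpolation over multivariate skew polynomial rings. \textit{J. Algebra}, 525, 2019.

\bibitem{multishot} U. Mart{\'i}nez-Pe\~nas and F. R. Kschischang. Reliable and secure multishot network coding using linearized Reed--Solomon codes. \textit{IEEE Trans. Inform. Theory}, 65, 2019.

\bibitem{ore} O. Ore. Theory of non-commutative polynomials. \textit{Ann. of Math.}, 34, 1933.

\bibitem{PR} S. Puchinger and J. Rosenkilde. Bounds on list decoding of linearized Reed--Solomon codes. arXiv:2102.03079, 2021.

\bibitem{RWZ} N. Raviv and A. Wachter-Zeh. Some Gabidulin codes cannot be list decoded efficiently at any radius. \textit{IEEE Trans. Inform. Theory}, 62, 2016.

\bibitem{reiner} I. Reiner. \textit{Maximal Orders}. Academic Press, 1975.

\bibitem{rosen} M. Rosen. \textit{Number Theory in Function Fields}. Springer, 2002.

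\bibitem{seidenberg} A. Seidenberg. Constructions in algebra. \textit{Trans. Amer. Math. Soc.}, 197, 1974.

\bibitem{SYZ} K. Shang, C. Yuan and R. Zhu. Explicit list-decodable linearized Reed--Solomon and folded linearized Reed--Solomon subcodes. arXiv:2602.05462, 2026.

\bibitem{spencer} D. C. Spencer. Overdetermined systems of linear partial differential equations. \textit{Bull. Amer. Math. Soc.}, 75, 1969.

\end{thebibliography}

\end{document}
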